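\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb Z}

\title{Directed Diameters of Vertex-Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note, we prove a 2006 conjecture of Babai: the directed diameter of a connected $n$-vertex vertex-transitive digraph exceeds its undirected diameter by a factor of at most $4\log_2 n$. We give Cayley digraphs for which this factor is $\Omega(\sqrt{\log n/\log\log n})$. We also show that Babai's bound for arbitrary Eulerian orientations of vertex-transitive graphs is tight up to a factor of $\log\log n$, and that the largest diameter of an Eulerian orientation of the $d$-cube is $\Theta(d\log d)$.
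\end{abstract}

\section{Preliminaries}

The directed diameter of a digraph is the largest length of a shortest directed path from one vertex to another, and its undirected diameter is the diameter of the underlying graph. For a Cayley digraph, comparing the two measures the cost of forbidding inverses of generators. In 2006, Babai \cite{babai} proved that every Eulerian orientation of a connected vertex-transitive graph with $n$ vertices, degree $\Delta$ and diameter $d$ has directed diameter $O(\Delta d\log n)$. He removed the factor $\Delta$ in the edge-transitive case, and obtained the bound $O(d^2\log^3n)$ for Cayley digraphs. He conjectured that every connected vertex-transitive digraph has directed diameter $O(d\log^Cn)$ for an absolute constant $C$ (\cite[Conjecture 6.3]{babai}, restated in \cite[Section 4]{skresanov}). Skresanov \cite{skresanov} proved the bound $O(d^2\log^2n)$ for all such digraphs, and recorded the conjecture as open even for Cayley digraphs. He also showed, using sets constructed by Haight and Ruzsa, that no bound in terms of $d$ alone exists\footnote{His examples are Cayley digraphs of abelian groups, for which he proved that the ratio of the two diameters is $O(\log\log n)$.}. We confirm the conjecture with $C=1$.

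\begin{theorem}\label{thm:main}
A connected vertex-transitive digraph with $n>1$ vertices and undirected diameter $d$ has directed diameter at most $4d\log_2n$.
\end{theorem}

This follows from a more general statement (Theorem \ref{thm:detail}), which asks only that the orientation be Eulerian on each orbit of edges. We also construct Cayley digraphs of outdegree three whose directed diameter is $\Omega(d\sqrt{\log n/\log\log n})$ (Example \ref{ex:cayley}). The conjecture is therefore true for $C\ge1$ and false for $C<1/2$. We do not determine the best exponent within this range.

For orientations that need not respect the symmetry of the graph, we obtain lower bounds that match the upper bounds nearly or exactly.

\begin{theorem}\label{thm:euler}
\leavevmode
\begin{enumerate}
\item[(i)] For all sufficiently large $\ell$ and all $1\le m\le2^\ell$, some Cayley graph of degree $\Theta(m)$, diameter $O(\ell)$ and order $2^{\Theta(\ell)}$ has an Eulerian orientation of directed diameter $\Omega(m\ell^2/\log\ell)$. For $m=1$ the degree is six.
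\item[(ii)] For even $d$, the largest directed diameter of an Eulerian orientation of the hypercube $Q_d$ is $\Theta(d\log d)$.
\end{enumerate}
\end{theorem}

By part (i), the bound $O(\Delta d\log n)$ cannot be improved by more than a factor of order $\log\log n$, whether the degree is bounded or not. In particular, the exponent in the resulting bound $O(d^2)$ for bounded degree is optimal. For the connectivity of Eulerian orientations of hypercubes, see \cite{levit}.

\subsection{Notation, Definitions, and Basic Results}

Graphs are finite and simple, digraphs may contain $2$-cycles, and $\log$ has base two. An orientation is Eulerian if indegree equals outdegree at every vertex. In that case, as many arcs leave any set of vertices as enter it. The Cayley digraph of a group with generating set $S$ has the arcs $g\to gs$, $s\in S$.

Our upper bound rests on the following version of the expansion bounds of Aldous \cite{aldous} and of Babai and Szegedy \cite{szegedy}. The averaging over shortest paths is theirs. What matters here is that each orbit of edges is normalized by its own degree.

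\begin{proposition}\label{prop:expand}
Let $X=(V,E)$ be a connected graph with $n$ vertices and diameter $d$, let $G$ be a vertex-transitive group of automorphisms of $X$, and let $U\subset V$ with $0<|U|\le n/2$. Then some $G$-orbit of edges, forming a regular graph of degree $k$, has at least $k|U|/(2d)$ edges between $U$ and $V\setminus U$.
\end{proposition}

\begin{proof}
Let the $j^{th}$ orbit have degree $k_j$ and contain $e_j$ edges between $U$ and $V\setminus U$. Choose $x,y\in V$ independently and uniformly, and then a shortest $xy$-path uniformly. If $\lambda_j$ is the expected number of its edges in the $j^{th}$ orbit, then $\sum_j\lambda_j\le d$. The law of the path is $G$-invariant, so each edge of this orbit is used with probability $2\lambda_j/(nk_j)$. The path crosses the cut whenever exactly one of $x,y$ lies in $U$. Hence
$$\frac{|U|}{n}\le\frac{2|U|(n-|U|)}{n^2}\le\sum_je_j\,\frac{2\lambda_j}{nk_j}\le\frac{2d}{n}\max_j\frac{e_j}{k_j}.\qedhere$$
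\end{proof}

Our Eulerian orientations are built from flows. A flow on a graph is a real function $\varphi$ on ordered pairs of adjacent vertices with $\varphi(x,y)=-\varphi(y,x)$. Its divergence is $\dv\varphi(x)=\sum_y\varphi(x,y)$, and it is a circulation if $\dv\varphi=0$. The next statement is a standard rounding argument.

\begin{proposition}\label{prop:round}
Let $X$ be a connected graph with even degrees and $f$ a real function on its vertices. Suppose that some circulation $\varphi$ has $|\varphi|\le1$, and $\varphi(x,y)=1$ for every edge $xy$ with $f(x)>f(y)+1$. Then $X$ has an Eulerian orientation of directed diameter at least $\max f-\min f$.
\end{proposition}

\begin{proof}
No vertex meets exactly one edge on which $\varphi$ is non-integral. If there are such edges, they contain a cycle, and we push flow around it until a further value becomes integral. Repeating this makes $\varphi$ take values in $\{-1,0,1\}$ without changing any integral value. Orient $xy$ from $x$ to $y$ when $\varphi(x,y)=1$. The other edges form a graph with even degrees, to which we give any Eulerian orientation. Along each arc, $f$ increases by at most one.
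\end{proof}

We need two more devices. First, given flows $\sigma$ on $X$ and $\theta$ on $Y$, define a flow $\sigma\boxtimes\theta$ on the Cartesian product $X\square Y$ by
\begin{align*}
(\sigma\boxtimes\theta)\big((x,y),(x',y)\big)&=\sigma(x,x')\dv\theta(y),\\
(\sigma\boxtimes\theta)\big((x,y),(x,y')\big)&=-\dv\sigma(x)\,\theta(y,y').
\end{align*}
The two contributions to the divergence cancel, so $\sigma\boxtimes\theta$ is a circulation.

Second, for integers $s\ge1$ and $M\ge4$, the tents of width $s$ and period $Ms$ are the functions
$$\tau_j(i)=\max\{0,\ s-\operatorname{dist}(i,\,js+Ms\Z)\},\qquad i,j\in\Z.$$
Each is positive on $2s-1$ residues modulo $Ms$. Between $js$ and $(j+1)s$, only the tents with index $j$ or $j+1$ modulo $M$ are nonzero, and they have slopes $-1$ and $1$. So every sum of consecutive tents is $1$-Lipschitz, and any $M$ consecutive tents sum to the constant $s$.

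\section{A Proof of Theorem \ref{thm:main} and a Lower Bound}

We grow balls one layer at a time, as in \cite{babai}, but allow each layer to use a different orbit of edges.

\begin{theorem}\label{thm:detail}
Let $X$ be a connected graph with $n>1$ vertices and diameter $d$, and let $G$ be a vertex-transitive group of automorphisms of $X$. Form a digraph $D$ by treating each $G$-orbit of edges in one of two ways: replace all of its edges by $2$-cycles, or give it an Eulerian orientation. Then $D$ has directed diameter at most $4d\log n$.
\end{theorem}

\begin{proof}
Let $0<|U|\le n/2$, and take the orbit given by Proposition \ref{prop:expand}. Say it has degree $k$ and $e$ edges in the cut. If its edges became $2$-cycles, then $e$ of its arcs leave $U$ and each vertex receives $k$ of its arcs. If it received an Eulerian orientation, these numbers are $e/2$ and $k/2$. In both cases, at least $e/k\ge|U|/(2d)$ vertices outside $U$ have an in-neighbor in $U$.

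Let $t=\lfloor2d\log(n/2)\rfloor+1\le2d\log n$. If at most $n/2$ vertices were reachable from a vertex $x$ in at most $t$ steps, then their number would be at least
$$\Big(1+\frac1{2d}\Big)^t\ge2^{t/(2d)}>\frac n2,$$
a contradiction. The reverse of $D$ satisfies the same hypothesis, so more than $n/2$ vertices reach any given vertex $y$ in at most $t$ steps. The two sets meet, giving a directed $xy$-path of length at most $2t$.
\end{proof}

To deduce Theorem \ref{thm:main}, let $G$ be the automorphism group of the digraph. In any $G$-orbit of edges of the underlying graph, either all edges or none come from $2$-cycles. The arcs on this orbit form a $G$-invariant digraph. It has constant indegree and constant outdegree, and counting arcs shows that these are equal. So Theorem \ref{thm:detail} applies.

The following family shows that a power of $\log n$ is necessary. With inverses, a translation can be repeated at will. Without them, every use also shifts the coordinates, and the shifted translations largely cancel.

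\begin{example}\label{ex:cayley}
Let $m\ge4$ be a power of two, let $r$ be least with $2^r\ge m\log m$, and let $q=2^r-1$. Let $v=(v_0,\dots,v_{m-1})\in\{\pm1\}^m$ be the Rudin--Shapiro sequence, which satisfies $|\sum_jv_j\zeta^j|^2\le2m$ whenever $|\zeta|=1$ \cite{rudin}. Consider three maps of $\Z_q^m$: the cyclic shift $(ax)_i=x_{i-1}$, the map $b$ that negates coordinate $0$, and the translation $zx=x+v$. The Cayley digraph of the group generated by $S=\{a,b,az\}$ has $n=m(2q)^m$ vertices, undirected diameter $d=O(q)$, and directed diameter
$$\Omega(q\sqrt m)=\Omega\Big(d\sqrt{\log n/\log\log n}\Big).$$
\end{example}

\begin{proof}
Every diagonal sign matrix $\varepsilon$ has the form $b^{e_0}a\,b^{e_1}a\cdots b^{e_{m-1}}a$ with $e_i\in\{0,1\}$, and $\varepsilon z\varepsilon$ is translation by $\varepsilon v$. The sums $\sum_{j<r}\pm2^j$ are the numbers $2u-q$, $0\le u\le q$, and these cover $\Z_q$ because $q$ is odd. Every translation is therefore a product $\prod_{j<r}\varepsilon_jz^{2^j}\varepsilon_j$. As $z=a^{-1}(az)$, this product has length at most $2q+4mr$ in $S\cup S^{-1}$. So the group consists of all $m(2q)^m$ maps $x\mapsto\varepsilon a^px+u$, and $d\le2q+4mr+3m=O(q)$.

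Now regard $a,b,z$ as maps of $\Z^m$, and let $g$ be a word of length at most $m$ in $S$. Call the letters $a$ and $az$ shifts, and number them from the left starting at $1$. Let $P\subset\{1,\dots,m\}$ record which shifts equal $az$. Let $\delta_i=(-1)^{e_i}$, where $e_i$ counts the letters $b$ with exactly $i$ shifts to their left. The map $a^iba^{-i}$ negates coordinate $i$. Hence $g(0)$ is the sum, over $p\in P$, of the vector $a^pv$ with each coordinate $i<p$ multiplied by $\delta_i$. Put $v_j=0$ for $j\notin[0,m)$ and $w_j=\sum_{p\in P}v_{j-p}$. Then $g(0)_i=w_i+\delta_iw_{m+i}$, and Parseval's identity gives
$$\|g(0)\|_2^2\le2\sum_jw_j^2\le2\cdot2m\,|P|\le4m^2.$$
All our maps are Euclidean isometries. Cutting a word $g$ of length $T$ in $S$ into pieces of length at most $m$, we obtain $\|g(0)\|_2\le2(T+m)$. An integer vector with all coordinates congruent to $(q-1)/2$ modulo $q$ has norm at least $(q-1)\sqrt m/2$. So the corresponding translation of $\Z_q^m$ requires $T\ge(q-1)\sqrt m/4-m$. Finally, $\log n=\Theta(m\log m)$.
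\end{proof}

\section{A Proof of Theorem \ref{thm:euler}}

Both lower bounds use a product $X\square Y$, an integer level function $F$ on $X$, and a function $f$ equal to the sum of the first $F(x)$ tents, evaluated on $Y$. A step up in $X$ changes $f$ only in those copies of $X$ where the new tent is positive. We send flow downward in these copies and compensate in the others.

\begin{proof}[Proof of part (i)]
Set $r=\lceil\log\ell\rceil$, $K=4\lfloor\ell/(4r)\rfloor$, $s=\lfloor m\ell/32\rfloor$ and $N=8\ell$. Let $X$ be the wrapped butterfly. Its vertices are the pairs $(p,x)\in\Z_N\times\Z_2^N$, and $(p,x)$ is joined to $(p+1,x)$ and $(p+1,x+e_p)$, where $e_p$ is the $p^{th}$ unit vector. This is a $4$-regular Cayley graph of $\Z_2\wr\Z_N$ of diameter at most $2N$. Call $p\in(-N/2,N/2]$ the column of $(p,x)$. The coordinate $x_p$ and the edges between columns $p$ and $p+1$ have radius $\max\{|p|,|p+1|\}$. The outward direction is that of increasing $|p|$.

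For $1\le k\le K+1$, let $a_k=\ell+kr\le3\ell$. Let $U_k$ be the set of $(p,x)$ such that $|p|\le a_k$ and all nonzero coordinates of $x$ have radius at most $a_k$; these are the usual F{\o}lner sets of the lamplighter group. For $k\le K$, let $E_k$ be the set of edges leaving $U_k$. These are the outward edges at the vertices of $U_k$ in columns $\pm a_k$, and their outer ends lie in $U_{k+1}$. Let $F(u)$ count the $k\le K$ with $u\notin U_k$. Then $F$ rises from $k-1$ to $k$ along $E_k$, and is constant along all other edges.

For $1\le k\le K$, define an outward flow $\alpha_k$ as follows. An edge of radius $c$ with an end in $U_k$ carries $\min\{1,c/\ell\}$. In particular, each edge of $E_k$ carries one unit. We continue this unit outward, splitting it equally at every vertex, until it reaches column $\pm a_{k+1}$. The resulting binary trees are vertex-disjoint, since of the two inward neighbors of a vertex only one has the intervening coordinate equal to zero. They lie in $U_{k+1}\setminus U_k$, and each leaf receives $2^{1-r}\le2/\ell$.

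Put $\alpha_0=0$ and $\sigma_k=\alpha_k-\alpha_{k-1}$. In the outward direction we have $0\le\alpha_1\le\dots\le\alpha_K\le1$, and on $E_j$ the flow $\alpha_k$ is $0$ for $k<j$ and $1$ for $k\ge j$. For a fixed vertex $u$, the sequence $\dv\alpha_k(u)$ consists of zeros, then at most one term in $[-2/\ell,0]$ (when $u$ is a leaf), and then a constant in $[0,4/\ell]$ (once $u\in U_k$). Therefore $\sigma_k$ is $1$ outward on $E_k$ and vanishes on $E_j$ for $j\ne k$, and
\begin{equation}\label{eq:sigma}
\sum_k|\sigma_k|\le1,\qquad\sum_k|\dv\sigma_k|\le8/\ell.
\end{equation}

Let $Y$ have vertex set $\Z_{4s}\times\Z_m$, divided into layers by the first coordinate. Join consecutive layers completely by short edges. Also add the chords from $(i,y)$ to $(i+b,y)$ for each power of two $b$ with $2\le b\le m/8$. This is a Cayley graph of even degree $\Theta(m)$ and diameter $O(\ell+\log m)$, and it is a cycle when $m=1$. Thus $X\square Y$ has the stated degree, diameter and order.

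Take the tents of width $s$ and period $4s$, and set
$$f(u,(i,y))=\sum_{k=1}^{F(u)}\tau_k(i).$$
Let $\eta_k(i)=-1$ where $\tau_k(i)>0$, and $\eta_k(i)=\frac{2s-1}{2s+1}$ elsewhere. This function sums to zero over $\Z_{4s}$, and its partial sums are at most $2s$ in absolute value. So there is a flow $\theta_k$ on the short edges, spread evenly between consecutive layers, with divergence $\eta_k(i)$ on layer $i$ and $|\theta_k|\le2s/m\le\ell/16$.

By (\ref{eq:sigma}), the circulation $\varphi=\sum_k\sigma_k\boxtimes\theta_k$ is at most $1$ in absolute value on the copies of edges of $X$, and at most $1/2$ on short edges. Along a copy of an edge of $X$, the function $f$ changes only if the edge lies in some $E_k$ and $\tau_k(i)>0$. There $\varphi$ equals $1$ in the direction of decreasing $f$. Along a short edge, $f$ changes by at most one.

It remains to handle the chords. In each copy of $Y$, and for each $i$ and $b$, send one unit along each of the $m$ chords between layers $i$ and $i+b$, in a common direction in which $f$ does not increase. Return this flow evenly along the short edges between these layers. The extra load on a short edge is at most $\sum_bb/m\le1/4$. Proposition \ref{prop:round} now gives an Eulerian orientation of directed diameter at least $\max f-\min f=Ks/4=\Omega(m\ell^2/\log\ell)$.
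\end{proof}

For part (ii), the factor $Y$ is itself a hypercube, and the following flow takes the place of $\theta_k$. We write $|y|$ for Hamming weight.

\begin{proposition}\label{prop:cube}
Let $h$ be even, and let $\tau$ be a tent of width $s$ and period $32s\le\sqrt h/2$. There is a flow $\theta$ on $Q_h$ with $|\theta|\le16s/h$ such that $\dv\theta(y)=-1$ if $\tau(|y|)>0$, and $0\le\dv\theta(y)\le1/3$ otherwise.
\end{proposition}

\begin{proof}
Consider a layer $\{|y|=u\}$ with $\tau(u)>0$. Supply its demand $\binom hu$ in equal shares from the layers $u+t$, $2s\le t\le30s$, if $u\le h/2$, and from the layers $u-t$ otherwise. Spread all flow evenly over vertices and edges. The tent vanishes on the supplying layers.

Any layer $u'$ visited by this flow is either at least as close to $h/2$ as $u$ is, or within $\sqrt h/2$ of $h/2$. Since
$$\binom h{h/2+t}\Big/\binom h{h/2}=\prod_{i=1}^t\Big(1-\frac{2i-1}{h/2+i}\Big)\ge1-\frac{2t^2}h,$$
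we have $\binom hu\le2\binom h{u'}$ in both cases. Fewer than $4s$ values $u$ with $\tau(u)>0$ lie within $30s$ of a given $u'$. Hence each vertex supplies at most $8s/(28s)<1/3$. Moreover, the total flow between two consecutive layers is at most $8s$ times the size of the smaller one, while the number of edges between them is at least $h/2$ times that size.
\end{proof}

\begin{proof}[Proof of part (ii)]
We begin with the upper bound. Let $U$ be a nonempty set of vertices and $I=\log(2^d/|U|)$. By the edge-isoperimetric inequality \cite{hart}, at least $I|U|$ edges join $U$ to its complement. In an Eulerian orientation, half of them leave $U$, and each vertex receives $d/2$ arcs. Adding to $U$ its out-neighbors therefore replaces $I$ by at most $I-\log(1+I/d)\le(1-1/d)I$. Starting from one vertex, we have $I<1$ after $\lceil d\ln d\rceil$ steps. The same holds in the reverse orientation, so the directed diameter is at most $2\lceil d\ln d\rceil$.

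For the lower bound, let $d$ be large and let $J_1>\dots>J_K$ be the powers of $32$ in $[3\sqrt d,d/50]$, so that $K=\Omega(\log d)$. Choose disjoint blocks of coordinates $B_k$ with $|B_k|=J_k$. Write $Q_d=X\square Q_h$, where $X$ is the cube on these blocks and $h\ge d/2$ is even. Put $R_k=J_k/16$, a multiple of $32$, and $F_k=R_1+\dots+R_k$, with $F_0=0$. Let $C_k\subset X$ be the subcube of vectors supported on $B_1\cup\dots\cup B_k$, with $C_0=\{0\}$. Set $F(0)=0$ and
$$F(x)=F_{k-1}+\min\{w-1,R_k\}$$
for $x\in C_k\setminus C_{k-1}$ of weight $w$ on $B_k$.

An edge of $C_k$ that raises the $B_k$-weight from $w$ to $w+1$ is an entry edge of $B_k$ if $w=0$, and a ramp edge of $B_k$ if $1\le w\le R_k$. Going upward, $F$ increases by one along a ramp edge. Along an entry edge of $B_k$, it increases if $k>1$ and the $B_{k-1}$-weight is at most $R_{k-1}$. It is constant along all other edges.

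We claim that $X$ has a circulation $\Psi$ with $|\Psi|\le1$, with $|\Psi|\le1/2$ on ramp edges, and with value $1$ downward on every entry edge along which $F$ changes. For $k<K$, let $\psi_k$ be the flow on $C_k$ that sends
$$t_k(w)=\sum_{u\le w}\binom{J_k}u\bigg/\bigg((J_k-w)\binom{J_k}w\bigg)$$
upward along each edge raising the $B_k$-weight from $w$ to $w+1$, for $0\le w\le R_k$. For $u\le R_k+1$, the ratio $\binom{J_k}{u-1}/\binom{J_k}u$ is at most $1/8$. It follows that $t_k(w)\le2/J_k$. Also, $\dv\psi_k$ equals $1$ where the $B_k$-weight is at most $R_k$, and lies in $[-1/7,0]$ elsewhere.

For a coordinate $e\in B_{k+1}$, let $\chi_e$ be the unit flow from $1$ to $0$ on the one-dimensional cube in direction $e$. The circulation $\chi_e\boxtimes\psi_k$ equals $\psi_k$ on $C_k$ and $-\psi_k$ on $C_k+e$, and it sends $\dv\psi_k(x)$ from $x+e$ to $x$. Let $\gamma_{K+1}=0$ and $\gamma_k=1+\gamma_{k+1}/32\le32/31$, and set
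$$\Psi=\sum_{k<K}\gamma_{k+1}\sum_{e\in B_{k+1}}\chi_e\boxtimes\psi_k.$$
An edge of $C_k+e$ in a direction of $B_k$ receives a single term, of size at most $2\gamma_{k+1}/J_k<1$. A ramp edge of $B_k$ carries at most $2\gamma_{k+1}/32<1/2$. As $t_k(0)=1/J_k$, an entry edge of $B_k$ with lower end $x$ carries the downward flow
$$\gamma_k\dv\psi_{k-1}(x)-\gamma_{k+1}/32,$$
where $\psi_0=0$. This equals $1$ if $F$ changes along the edge, and lies in $[-1,0]$ otherwise. All remaining edges carry no flow. This proves the claim.

Let $s_k=\lfloor h/(24J_k)\rfloor$. The range of $J_k$ ensures that $s_k\ge1$ and $32s_k\le\sqrt h/2$. For $F_{k-1}<j\le F_k$, let $\tau_j$ be the $j^{th}$ tent of width $s_k$ and period $32s_k$, and let $\theta_j$ be the flow that Proposition \ref{prop:cube} provides for it. Set
$$f(x,y)=\sum_{j=1}^{F(x)}\tau_j(|y|).$$
The tents belonging to $B_k$ sum to the constant $R_ks_k/32$, so $f$ is $1$-Lipschitz in $y$.

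Define a flow $\sigma_j$ on $X$ by $\sigma_j(x,x')=1+\Psi(x,x')$ for ramp edges with $F(x)=j-1$ and $F(x')=j$, and by zero on all other edges. Let $\varphi$ be the sum of $\sum_j\sigma_j\boxtimes\theta_j$ and a copy of $\Psi$ on each $X\times\{y\}$. On a copy of a ramp edge, the upward flow is
$$\Psi(x,x')+\big(1+\Psi(x,x')\big)\dv\theta_j(y).$$
This is $-1$ if $\tau_j(|y|)>0$. Otherwise it lies in $[-1/2,1]$, and $f$ is constant along the edge. On copies of the other edges of $X$ we have $\varphi=\Psi$, which is $1$ downward wherever $f$ changes. Finally, a vertex $x\in C_k\setminus C_{k-1}$ meets at most $J_k$ ramp edges, all in $B_k$, and the vertex $0$ meets none. So on the edges of $\{x\}\times Q_h$,
$$|\varphi|\le\tfrac32J_k\cdot16s_k/h\le1.$$
By Proposition \ref{prop:round}, some Eulerian orientation of $Q_d$ has directed diameter at least
$$\sum_{k=1}^K\frac{R_ks_k}{32}\ge\sum_{k=1}^K\frac{J_k}{512}\cdot\frac h{48J_k}=\Omega(d\log d).\qedhere$$
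\end{proof}

\end{document}
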